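# The Firewall Transformation as a Unitary Law for One Exterior of a Rotating Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 't Hooft's approach to the quantum black hole, the gravitational shift at the horizon makes the out-going state a Fourier transform of the in-going one. This transform involves both exteriors of the Penrose diagram. To obtain a law for one exterior, region II has been declared a copy of region I, one partial wave at a time. We show that this prescription breaks rotation invariance, and that no finite group of linear identifications respecting axial symmetry can replace it. The obstacle is matter that lies in region I at some angles and in region II at others.

We then construct a unitary evolution law that acts on region I data alone, for every non-extremal Kerr–Newman black hole and every angular cut-off. The firewall transformation is left unchanged, and region II is an exact copy of region I. The law conserves energy and angular momentum, is invariant under time reversal, and needs no antivacuum. It reproduces the classical shift with exponentially small error for energetic wave packets. For a Schwarzschild black hole with monopole and dipole waves, we obtain it in closed form.

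## 1. Introduction

A heavy black hole has a weakly curved horizon, so one may hope to learn how it processes information from general relativity and quantum mechanics alone. The most concrete proposal of this kind starts from the observation that a particle going in displaces all particles going out [1]. 't Hooft promoted this to an operator relation, the *firewall transformation*: the positions of the out-particles are fixed by the momenta of the in-particles, and conversely [2, 3].

The resulting Fourier transform is unitary, but it mixes the two exteriors of the eternal black hole, and we live in only one. Ref. [4] discards the earlier antipodal identification, takes region II to be a time-reversed copy of region I, and postulates a state of maximal energy, the antivacuum, to absorb the reversal. The evolution law implied by this copy is left to later work.

That law appeared in Ref. [5]. For a Schwarzschild black hole, the wave function is taken real and even in each partial wave, and the Fourier transform becomes a cosine transform on a half-line. The cosine transform remains the basis of the later accounts [6]. Related work imposes CPT as a condition in phase space [7], or studies what the copy implies for the temperature [8]. For rotating black holes the classical shock wave is known [9, 10, 11], but we know of no one-sided evolution law.

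There is a difficulty even without rotation. Matter lies in region I when its position is positive *at every angle*, and this is not a condition on the signs of the partial waves. Here we impose the condition at every angle, and prove the following.

*For every non-extremal Kerr–Newman black hole and every angular cut-off, there is a unitary operator $S$ from region I in-states to region I out-states. It is the unmodified firewall transformation, restricted to states obeying one boundary condition, in which region II is an exact copy of region I. It respects time translations, the spatial symmetries of the black hole, and time reversal. With only the $s$-wave present, it is the cosine transform of Ref. [5].*

Our assumptions are those of Refs. [2–5]: a fixed background, neutral particles described by their distribution over the horizon, an angular cut-off, and the firewall relation itself. The boundary condition is a postulate, as the copy condition was. What we prove is that it is consistent, that it has the stated properties, and that it is singled out by a minimum principle.

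Section 2 explains why copying is not enough. Section 3 gives the firewall transformation with spin and charge. Section 4 constructs $S$, and Section 5 computes what it does. Four calculations are deferred to appendices. We set $\hbar=c=1$.

## 2. The Penrose diagram

Let the black hole have spin parameter $a$ and horizon radii $r_+>r_-\ge0$, so that $a^2\le r_+r_-$. Write

$$R^2=r_+^2+a^2,\qquad \Sigma=r_+^2+a^2\cos^2\theta,\qquad \kappa=\frac{r_+-r_-}{2R^2},\qquad \Omega_H=\frac a{R^2}. \tag{2.1}$$

It follows that

$$0<r_+\kappa\le\tfrac12,\qquad a^2\kappa<\tfrac14r_+,\qquad \Sigma/R^2>\tfrac12 . \tag{2.2}$$

We use Kruskal coordinates $V=e^{\kappa(t+r_*)}$ and $U=-e^{-\kappa(t-r_*)}$. The constant in the tortoise coordinate $r_*$ is chosen so that $-UV=(r-r_+)/\kappa$ to first order. The horizon generators are labelled by $n=(\theta,\chi)$, where $\chi$ is the co-rotating angle, and $dn=\sin\theta\,d\theta\,d\chi$. Region I is $V>0>U$, and region II is $U>0>V$.

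In-going matter crosses the future horizon at $V=x(n)$. Out-going matter crosses the past horizon at $-U=y(n)$. We call $x$ and $y$ *profiles*. They belong to the real span $\mathcal V$ of the spherical harmonics with $\ell\le L$, which has dimension $N=(L+1)^2$. Their components $x_j,y_j$ refer to a real orthonormal basis of harmonics.

Every $x_j$ is an operator, so a state is a function $\psi(x)$ of all $N$ components. This is what the commutation rules of Refs. [4, 5] require. It differs from the one-particle description $\sum\psi_{\ell m}(V)Y_{\ell m}(n)$ used, for instance, in Ref. [7].

The profiles lying in region I form an open convex cone,

$$C=\{x\in\mathcal V:\ x(n)>0\text{ for all }n\}. \tag{2.3}$$

Those lying in region II form $-C$. Profiles that change sign we call *mixed*. For $L=0$ there are none.

Now let $L\ge1$, and suppose that $\psi$ is even in each $x_j$ separately, as in Ref. [5]. The independent data then live on the set where all $x_j>0$, which is not $C$. Moreover, a rotation generator is a sum of terms $x_j\partial_k-x_k\partial_j$ with $j\neq k$, and each term is odd in $x_j$. It therefore maps the allowed states into their orthogonal complement. Every allowed state has $\langle\vec J\rangle=0$, and rotations do not preserve the allowed states.

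A better choice of identifications does not help.

*Let $L\ge1$, and let $\Gamma$ be a finite group of linear maps of $\mathcal V$, normalised by the rotations about the axis. Then there is a non-empty open cone of profiles, none of whose images under $\Gamma$ lies in region I.*

Indeed, a connected group acts trivially on a finite group, so $\Gamma$ commutes with the rotations. It thus preserves the span $\mathcal V'$ of the harmonics with $m\ne0$. A non-zero element of $\mathcal V'$ has zero average, so it lies outside $\overline C$. The open cone $\bigcap_{\gamma\in\Gamma}\gamma^{-1}(\mathcal V\setminus\overline C)$ therefore contains $\mathcal V'\setminus\{0\}$, which proves the claim.

A $\Gamma$-invariant wave function supported on this cone vanishes on $C$. So copying cannot determine the state from its region I data, and the mixed profiles need a rule of another kind.

## 3. The firewall transformation

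Let $p_{\rm out}(n)$ and $p_{\rm in}(n)$ be the Kruskal momenta $-P_U$ and $-P_V$ per unit solid angle. They are positive for ordinary matter. The shifts they cause obey

$$\mathcal L\,\delta V=8\pi G\,p_{\rm out},\qquad \mathcal L^T\delta U=8\pi G\,p_{\rm in}, \tag{3.1}$$

where

$$\mathcal L=-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta-\frac{\Sigma^2}{R^4\sin^2\theta}\,\partial_\chi^2+2\Omega_H(r_++\kappa\Sigma)\,\partial_\chi+q,\qquad q=\kappa\,(2r_+-a^2\kappa\sin^2\theta). \tag{3.2}$$

The transpose $\mathcal L^T$ is obtained by $\partial_\chi\to-\partial_\chi$. For Schwarzschild, $\mathcal L=1-\Delta_n$, with $\Delta_n$ the Laplacian on the unit sphere. For Kerr, (3.2) is the flat-space limit of the operator of Blake and Davison [11]. Appendix A derives it with charge included and fixes the normalisation.

Two properties of $\mathcal L$ will matter. By (2.2),

$$\mathcal L1=\mathcal L^T1=q,\qquad r_+\kappa<q\le2r_+\kappa . \tag{3.3}$$

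Since the term linear in $\partial_\chi$ is antisymmetric, (2.2) also gives

$$\int x\,\mathcal Lx\,dn\ \ge\ \int\Big(\tfrac14|\nabla x|^2+r_+\kappa\,x^2\Big)dn . \tag{3.4}$$

Define a real $N\times N$ matrix $\mathsf B$ by

$$B(x,y)=y\cdot\mathsf Bx=\frac1{8\pi G}\int y\,\mathcal Lx\,dn . \tag{3.5}$$

By (3.4), its symmetric part is positive definite, so $\det\mathsf B>0$.

The firewall relation identifies positions with accumulated shifts. In our notation it reads

$$p_{\rm in}=-\mathsf B^Ty,\qquad p_{\rm out}=-\mathsf Bx,\qquad\text{with}\quad p_{\rm in}=i\,\partial/\partial x,\quad p_{\rm out}=-i\,\partial/\partial y. \tag{3.6}$$

The two relations are compatible because the operators in (3.1) are each other's transposes. Both are implemented by the unitary map

$$(F\psi)(y)=c_N\int_{\mathcal V}e^{-iB(x,y)}\psi(x)\,d^Nx,\qquad c_N=(2\pi)^{-N/2}(\det\mathsf B)^{1/2}, \tag{3.7}$$

as one checks by differentiating under the integral and integrating by parts.

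The symmetries of $F$ are the following.

* A time translation in the co-rotating frame acts as $(D_\tau\psi)(x)=e^{N\kappa\tau/2}\psi(e^{\kappa\tau}x)$ on in-states, and as $D_{-\tau}$ on out-states. We have $FD_\tau=D_{-\tau}F$. The generator is $H=\frac\kappa2(x\cdot p_{\rm in}+p_{\rm in}\cdot x)$, the energy minus $\Omega_HJ_z$.
* Axial rotations and the equatorial reflection preserve $\mathcal V$, $C$ and $B$, so they commute with $F$. For $a=0$ this holds for all of $O(3)$.
* Time reversal includes $\chi\to-\chi$. Put $\check x(\theta,\chi)=x(\theta,-\chi)$ and $(K\psi)(x)=\overline{\psi(\check x)}$. Since $B(\check y,\check x)=B(x,y)$, we have $KFK=F^{-1}$.

The cut-off cannot simply be dropped. For Schwarzschild, the uncertainty relation in each mode gives

$$\langle x\cdot x\rangle^{1/2}\langle y\cdot y\rangle^{1/2}\ge4\pi G\sum_{\ell\le L}\frac{2\ell+1}{\ell^2+\ell+1},$$

which diverges logarithmically with $L$.

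## 4. The evolution law, piece by piece

We now build the law in eight steps.

**1) The copy.** We identify region II with region I once, for the whole profile:

$$\psi(-x)=\psi(x). \tag{4.1}$$

This condition is preserved by $F$ and by all the symmetries. On even functions we use the norm $\|\psi\|^2=\frac12\int_{\mathcal V}|\psi|^2$.

The region I data of $\psi$ are its restriction to $C$, an element of $L^2(C)$. Let $E$ extend a function on $C$ evenly to $-C$, and by zero elsewhere. Then $E$ is an isometry, and $E^*$ is restriction to $C$.

**2) The amplitude from region I to region I.** This is $T=E^*FE$, or

$$(Tf)(y)=2c_N\int_C\cos B(x,y)\,f(x)\,d^Nx,\qquad y\in C. \tag{4.2}$$

It is a contraction. For $L=0$ it is the unitary cosine transform of Ref. [5]. In general it loses norm to the mixed profiles.

**3) No state is lost entirely.** *The operators $T$ and $T^*$ are both injective.*

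We use the following uncertainty principle, proved in Appendix B. Write points of $\mathbb R^N$ as $(s,z)$ with $s\in\mathbb R$, and let $(t,\eta)$ be the Fourier variables.

> If $\psi\in L^2(\mathbb R^N)$ vanishes for $|z|>c_1|s|$, and $\hat\psi$ vanishes for $|t|>c_2|\eta|$, for some finite $c_1,c_2$, then $\psi=0$.

Suppose $Tf=0$, and put $\psi=Ef$. Take the $s$-axis along the vector $\mathsf B^T1$, where $1$ is the constant profile. By (3.3),

$$x\cdot\mathsf B^T1=B(x,1)=\frac1{8\pi G}\int q\,x\,dn>0\qquad\text{for all }x\in\overline C\setminus\{0\}. \tag{4.3}$$

The unit vectors of $\overline C$ form a compact set, so $|z|\le c_1|s|$ on $C\cup-C$. This gives the first hypothesis.

Next, $F\psi$ is even and vanishes on $C$, so $\hat\psi$ vanishes on $\pm\mathsf B^TC$. This open double cone contains $\pm\mathsf B^T1$, which gives the second hypothesis. Hence $f=0$. Since $T^*=KTK$, the same holds for $T^*$.

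The physical input here is $q>0$, which expresses that the gravitational shift is a delay.

**4) The unitary operator.** Put $A=(T^*T)^{1/2}$, so that $0\le A\le1$. By step 3, $A$ is injective and $T$ has dense range. The polar decomposition

$$T=SA \tag{4.4}$$

therefore defines a *unitary* operator $S$ on $L^2(C)$. This is our evolution law. By the spectral theorem, it is given by the strongly convergent series

$$S=T\sum_{k=0}^\infty\binom{2k}{k}4^{-k}\,(1-T^*T)^k . \tag{4.5}$$

For $L=0$, only the first term survives.

**5) Conservation laws.** Suppose $u_{\rm out}T=Tu_{\rm in}$ for unitary operators $u_{\rm in}$ and $u_{\rm out}$. Then $u_{\rm in}$ commutes with $A$, and hence $u_{\rm out}S=Su_{\rm in}$. This applies to time translations and to the spatial symmetries, since all of them preserve $C$. Thus $S$ conserves energy and $J_z$, and for $a=0$ the whole of $\vec J$.

Likewise, $KTK=T^*$ and the uniqueness of the polar decomposition give $KSK=S^{-1}$. This is time reversal invariance.

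**6) The boundary condition.** It remains to show that $S$ is produced by $F$ itself. Let

$$P_{\rm in}=EE^*,\qquad P_{\rm out}=F^{-1}EE^*F$$

be the projections onto unmixed in-profiles and unmixed out-profiles. Our postulate is:

*The physical states form the positive spectral subspace $\mathcal M$ of $P_{\rm in}+P_{\rm out}-1$.*

This condition treats past and future alike, and is invariant under all the symmetries. We claim:

*Every $f\in L^2(C)$ is the region I in-data of exactly one $\psi_f\in\mathcal M$, and the region I out-data of $\psi_f$ are $Sf$.*

The argument uses the geometry of a pair of subspaces, due to Davis and Halmos [12]. Define $W_\pm=E\pm F^{-1}ES$. From $T^*S=A$ one finds

$$E^*W_\pm=1\pm A,\qquad E^*FW_\pm=\pm S(1\pm A), \tag{4.6}$$

and from these,

$$W_\pm^*W_\pm=2(1\pm A),\qquad W_+^*W_-=0,\qquad (P_{\rm in}+P_{\rm out}-1)\,W_\pm=\pm W_\pm A . \tag{4.7}$$

The range of $W_+$ is thus closed and invariant, and $P_{\rm in}+P_{\rm out}-1$ is positive and injective there. On the range of $W_-$ this operator is non-positive. Vectors orthogonal to both ranges are annihilated by both projections, so on them it equals $-1$.

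Hence $\mathcal M$ is the range of $W_+$. By (4.6), the unique element with in-data $f$ is

$$\psi_f=(E+F^{-1}ES)(1+A)^{-1}f,\qquad\text{and}\qquad E^*F\psi_f=Sf . \tag{4.8}$$

This proves the claim. Equation (4.8) is the rule that was missing in Section 2: it fixes the wave function on the mixed profiles in terms of its values in region I.

As in Ref. [5], probabilities are computed from the region I data. The additional weight on mixed profiles is the same going in and going out, and equals

$$\|\psi_f\|^2-\|f\|^2=\Big\langle f,\frac{1-A}{1+A}\,f\Big\rangle\le\|f\|^2-\|Tf\|^2 . \tag{4.9}$$

**7) A minimum principle.** Let $\psi$ be any even state, with region I data $f=E^*\psi$ and $g=E^*F\psi$. Put $A'=(TT^*)^{1/2}=SAS^*$. Then

$$\|\psi\|^2\ \ge\ \langle f,(1+A)^{-1}f\rangle+\langle g,(1+A')^{-1}g\rangle, \tag{4.10}$$

*with equality if and only if $\psi\in\mathcal M$.*

To see this, set $Z_\pm=W_\pm(2+2A)^{-1/2}$. Since $W_\pm^*\psi=f\pm S^*g$, the parallelogram law shows that the right side of (4.10) is $\|Z_+^*\psi\|^2+\|Z_-^*\psi\|^2$. By (4.7), $Z_+$ is an isometry onto $\mathcal M$, and $Z_-$ maps into $\mathcal M^\perp$. Also $Z_-^*Z_-=(1-A)/(1+A)$ is at most $1$, and does not have the eigenvalue $1$ because $A$ is injective. So $Z_-^*$ strictly shortens every non-zero vector of $\mathcal M^\perp$, and (4.10) follows.

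Now consider a competing unitary law $\tilde S$ with $\tilde SA=A'\tilde S$. This includes every unitary law of the form $T\,u(T^*T)$, with $u$ a function. If a state $\psi$ has data $(f,\tilde Sf)$, then (4.10) gives $\|\psi\|\ge\|\psi_f\|$, with equality only if $\psi=\psi_f$. *Among these laws, $S$ is the only one that minimises the weight on mixed profiles for every in-state.*

**8) The antivacuum and the antipodes.** The map $x\to-x$ reverses the Kruskal time and the momentum together, and commutes with $H$. The copy of a state therefore has the same energy, and no subtraction from a maximal energy is needed. In fact, time translations rescale the momenta, so within this algebra their spectra cannot end at a finite non-zero value.

Ref. [4] rejects the antipodal map $h$ because the operator equation $x=-x\circ h$ contradicts the commutation rules at even $\ell$. Read as an operator equation, the direct identification $x=-x$ would contradict them too. Both should be imposed on states.

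If (4.1) is replaced by $\psi(-x\circ h)=\psi(x)$, steps 3–7 are unchanged, because $h$ preserves $B$ and $C$, and Appendix B does not use evenness. Unitarity therefore does not decide between the two identifications. We have adopted the direct one, for which Ref. [5] gives an independent argument based on CPT.

## 5. What the law predicts

A unitary operator would be of little use if it had lost contact with the shift from which we started. We first check that it has not.

Let $\mathsf B_s$ be the symmetric part of $\mathsf B$, and take $L\ge1$. Consider the wave packet

$$\psi_0(x)\propto\exp\Big(-\tfrac12(x-\bar x)\cdot\mathsf B_s(x-\bar x)+iB(x,\bar y)\Big),\qquad\int_{\mathcal V}|\psi_0|^2=1 . \tag{5.1}$$

Its mean momentum is $\bar p=-\mathsf B^T\bar y$, and $F\psi_0$ is centred at $\bar y$. Suppose that $\bar x(n)\ge d$ and $-\bar y(n)\ge d$ everywhere, with $d>0$. The packet then enters in region I and is shifted into region II, where the copy condition returns it to region I.

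Let $f$ be the restriction of $\psi_0$ to $C$, and let $g(y)=(F\psi_0)(-y)$ on $C$. Appendix C proves that

$$\|Sf-g\|\le6\sqrt\varepsilon,\qquad \varepsilon=130L^2e^{-d^2/8\sigma^2},\qquad \sigma^2=G\Big(\frac1{r_+\kappa}+8+8\ln L\Big). \tag{5.2}$$

Also $\|f\|^2\ge1-\varepsilon$, and the weight (4.9) is at most $8\varepsilon$.

The sign assumed for $\bar y$ is the physical one. Take any smooth, non-zero momentum distribution $\bar p\ge0$. By (3.4) and the strong maximum principle, $\mathcal L^Tw=8\pi G\bar p$ has a unique solution, which is smooth and strictly positive. The profile $-\bar y$ is its Galerkin approximation in $\mathcal V$.

By (3.4) and Céa's lemma, the $H^1$ error of this approximation decreases faster than any power of $L$. The convergence is then uniform, because the supremum norm on $\mathcal V$ is at most $(L+1)/\sqrt{4\pi}$ times the $L^2$ norm. So $-\bar y>0$ for large $L$. A time translation makes the lower bounds on $\bar x$ and $-\bar y$ equal.

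As an example, take $\bar x=-\bar y=d$ constant. By (3.3), the mean energy of (5.1) is $\mathcal E=\kappa d^2B(1,1)\le r_+\kappa^2d^2/G$. Using $r_+\kappa\le\frac12$, we obtain

$$\varepsilon\le130L^2\exp\Big(-\frac{\mathcal E}{8\kappa\,(5+4\ln L)}\Big). \tag{5.3}$$

The error is negligible once $\mathcal E\gg\kappa(1+\ln L)^2$. This holds uniformly in spin and charge, and the cut-off enters the threshold only logarithmically.

At energies of order $\kappa$, the difference between $S$ and $T$ matters. It can be computed exactly for a Schwarzschild black hole with $L=1$. Write $x(n)=\sqrt{2G}\,(x_0+\vec x\cdot n)$. Since $\ell^2+\ell+1=3$ for the dipole,

$$B(x,y)=x_0y_0+\vec x\cdot\vec y,\qquad C=\{x_0>|\vec x|\}. \tag{5.4}$$

Thus $C$ is a Lorentz cone, and it is its own dual with respect to $B$. With $\rho=(x_0^2-\vec x^{\,2})^{1/2}$, a complete set of generalised in-states of energy $\kappa\omega$ is

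$$u_{\omega,\nu,e}(x)=\rho^{-2-i\omega}\Big(\frac{x_0+e\cdot\vec x}{\rho}\Big)^{-1+i\nu},\qquad\omega\in\mathbb R,\quad\nu>0,\quad e\in S^2 . \tag{5.5}$$

Put $\alpha=\frac12(1-i\omega+i\nu)$ and $\beta=\frac12(1-i\omega-i\nu)$. Appendix D gives

$$T\,u_{\omega,\nu,e}=-\frac{2^{-i\omega}}\pi\cosh\Big(\frac{\pi\omega}2\Big)\,\Gamma(\alpha)\Gamma(\beta)\;u_{-\omega,\nu,-e}. \tag{5.6}$$

As an out-state, $u_{-\omega,\nu,-e}$ again has energy $\kappa\omega$. Using $|\Gamma(\frac12+i\lambda)|^2=\pi/\cosh\pi\lambda$, we find

$$A^2=\frac{1+\cosh\pi\omega}{\cosh\pi\nu+\cosh\pi\omega},\qquad S\,u_{\omega,\nu,e}=-2^{-i\omega}\,\frac{\Gamma(\alpha)\Gamma(\beta)}{|\Gamma(\alpha)\Gamma(\beta)|}\;u_{-\omega,\nu,-e}. \tag{5.7}$$

Here $A$ never vanishes, as step 3 requires, but it is less than $1$ for every $\nu>0$. So the cosine transform on the true region I fails to be unitary as soon as the dipole is included. The defect is exponentially small when $|\omega|-\nu\gg1$.

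## 6. Conclusion

Making region II a copy of region I suffices for a spherical shell. With angular dependence it does not, because a profile can lie partly in each region. We have shown that the wave function on these mixed profiles can be fixed by a single time-symmetric boundary condition. The firewall transformation then becomes a unitary law for one exterior.

Compared with Refs. [4–6], this law acts on profiles that lie in region I at every angle, conserves angular momentum, and covers all non-extremal Kerr–Newman black holes. It requires neither an antivacuum nor real wave functions.

Several things have not been achieved. The boundary condition is not derived from a microscopic theory, and it is non-local on the horizon. As in the earlier work, the states are wave functions of profiles, their energy is unbounded below, and their translation into Standard Model particles is unknown. We therefore make no claim about the entropy or the temperature. The extremal case is excluded, since $q$ vanishes there and step 3 no longer applies.

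## Appendix A. The shift on a Kerr–Newman horizon

Cut space-time along $U=0$, and glue it back with $V_{\rm future}=V_{\rm past}+\delta V(n)$. Such regluings of Killing horizons are studied in Ref. [13].

We use the null-shell junction conditions [14]. Suppose the induced metrics match, and $\partial_V$ is an affine generator on both sides. Then the shell has no pressure, and its current is proportional to the jump of the rotation one-form. It carries momentum $\mu\,\partial_V$ per unit area, where

$$\mu=-\frac{[\vartheta]}{8\pi G}. \tag{A.1}$$

Here $\vartheta$ is the expansion of a cross-section along its transverse null normal $k$, with $k\cdot\partial_V=-1$. The bracket means future side minus past side.

On our horizon, the induced metric, the rotation one-form of $\partial_V$, and the pull-backs of the Maxwell field and its dual are all independent of $V$, and all annihilate $\partial_V$. They therefore match. Only $\vartheta$ can jump.

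To compute $\vartheta$, use in-going coordinates $(v,r,\theta,\phi)$, with $V=e^{\kappa v}$ and, on the horizon, $\chi=\phi-\Omega_Hv$. The volume density is $(r^2+a^2\cos^2\theta)\sin\theta$, and

$$(r^2+a^2\cos^2\theta)\,g^{-1}=(r-r_+)(r-r_-)\,\partial_r^2+2\big((r^2+a^2)\partial_v+a\partial_\phi\big)\partial_r+\partial_\theta^2+\frac{\mathcal D^2}{\sin^2\theta},$$

where $\mathcal D=\partial_\phi+a\sin^2\theta\,\partial_v$. On the horizon, $\mathcal D=(\Sigma/R^2)\partial_\chi+a\kappa\sin^2\theta\,V\partial_V$.

For the cross-section $V=X(n)>0$, let $\Phi$ solve the eikonal equation with $\Phi=V-X$ on the horizon. Then $k=-\nabla\Phi$ and $\vartheta=-\Box\Phi$. At $r=r_+$, the eikonal equation and the wave operator read

$$2\kappa R^2\,V\Phi_r=-X_\theta^2-\frac{(\mathcal D\Phi)^2}{\sin^2\theta},$$

$$\Sigma\,\Box\Phi=2\kappa R^2\partial_V(V\Phi_r)+2r_+\Phi_v+\frac{\partial_\theta(\sin\theta\,\Phi_\theta)}{\sin\theta}+\frac{\mathcal D^2\Phi}{\sin^2\theta}. \tag{A.2}$$

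The first, second and fourth terms of (A.2) are, respectively,

$$2\kappa\Omega_H\Sigma X_\chi-2a^2\kappa^2V\sin^2\theta,\qquad 2r_+(\kappa V+\Omega_HX_\chi),\qquad -\frac{\Sigma^2X_{\chi\chi}}{R^4\sin^2\theta}+a^2\kappa^2V\sin^2\theta .$$

Setting $V=X$ gives $\vartheta=-\mathcal LX/\Sigma$. This extends to $X$ of either sign, since in Kruskal coordinates $\vartheta$ is analytic in $X$ and its first two derivatives. By (A.1), $\mathcal L\,\delta V=8\pi G\,\Sigma\mu$.

On the horizon, $\nabla r=(R^2/\Sigma)\,\kappa V\partial_V$, so our normalisation of $U$ gives $\nabla U=-(R^2/\Sigma)\,\partial_V$. The area element is $R^2dn$. The shell thus carries momentum $-\mu\Sigma\,\nabla U$ per unit solid angle, which means $p_{\rm out}=\mu\Sigma$.

This proves the first equation of (3.1). The isometry $V\leftrightarrow-U$, $\chi\to-\chi$ gives the second.

## Appendix B. An uncertainty principle for double cones

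The statement used in step 3 belongs to a classical family that includes the time-like tube theorem and the theorems on spectral gaps [15]. We give a direct proof. For $N=1$ it is trivial, so let $N\ge2$.

Let $u(s)$ be a Schwartz function whose Fourier transform has compact support not containing $0$. Put

$$k(z)=\int\overline{u(s)}\,\psi(s,z)\,ds .$$

Since $|z|\le c_1|s|$ on the support of $\psi$, the Cauchy–Schwarz inequality gives $|z|^jk\in L^2$ for every $j$. So all moments of $k$ converge absolutely, and $\hat k$ is smooth.

Now $\hat k(\eta)$ is proportional to $\int\overline{\hat u(t)}\,\hat\psi(t,\eta)\,dt$. By the second hypothesis, this vanishes for small $\eta$. All moments of $k$ therefore vanish. For every multi-index $\gamma$, this says

$$\int\overline{u(s)}\,m_\gamma(s)\,ds=0,\qquad m_\gamma(s)=\int z^\gamma\psi(s,z)\,dz . \tag{B.1}$$

Applying the Cauchy–Schwarz inequality on the ball $|z|\le c_1|s|$ gives

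$$\int|m_\gamma(s)|^2\,|s|^{-2|\gamma|-N+1}\,ds\le{\rm const}\cdot\|\psi\|^2<\infty . \tag{B.2}$$

In particular, $m_\gamma$ is a tempered distribution. By (B.1), its Fourier transform is supported at the origin, so $m_\gamma$ is a polynomial.

No non-zero polynomial satisfies (B.2). Convergence at $s=0$ requires its lowest degree to exceed $|\gamma|+N/2-1$, whereas convergence at infinity requires its highest degree to be below that number. So $m_\gamma=0$.

For almost every $s$, the compactly supported function $\psi(s,\cdot)$ thus has all its moments zero. Hence $\psi=0$.

## Appendix C. Wave packets

In this appendix, $F$ acts on all of $L^2(\mathcal V)$, with the ordinary norm.

The distributions $|\psi_0|^2$ and $|F\psi_0|^2$ are Gaussian, with covariances $\frac12\mathsf B_s^{-1}$ and $\frac12(\mathsf B\,\mathsf B_s^{-1}\mathsf B^T)^{-1}$. Writing $\mathsf B=\mathsf B_s+\mathsf B_a$, we have

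$$\mathsf B\,\mathsf B_s^{-1}\mathsf B^T=\mathsf B_s+\mathsf B_a\mathsf B_s^{-1}\mathsf B_a^T\ge\mathsf B_s .$$

Both covariances are therefore at most $\frac12\mathsf B_s^{-1}$. By (3.4) and the addition theorem for spherical harmonics, the variance of either profile at any point is at most

$$G\sum_{\ell=0}^L\frac{2\ell+1}{\frac14\ell(\ell+1)+r_+\kappa}\le\sigma^2 .$$

Choose a maximal set of points on the sphere with mutual distances at least $1/(2L)$. Comparing areas of disjoint caps shows that it has at most $\sin^{-2}(1/(8L))\le65L^2$ points. By Bernstein's inequality along great circles, an element of $\mathcal V$ reaches at least half of its supremum norm at one of these points.

The Gaussian tail bound at each point now shows that a profile deviates anywhere by $d$ or more from its mean with probability at most $\varepsilon$. Hence

$$\int_{\mathcal V\setminus C}|\psi_0|^2\le\varepsilon,\qquad\int_{\mathcal V\setminus(-C)}|F\psi_0|^2\le\varepsilon . \tag{C.1}$$

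Extend $f$ by zero, and put $b=\psi_0-f$, so that $\|b\|\le\sqrt\varepsilon$. On $C$ we have $(Tf)(y)=Ff(y)+Ff(-y)$, and therefore

$$(Tf-g)(y)=F\psi_0(y)-Fb(y)-Fb(-y).$$

This gives $\|Tf-g\|\le(1+\sqrt2)\sqrt\varepsilon$. Furthermore, since $(1-A)^2\le1-A^2$,

$$\|(S-T)f\|^2\le\|f\|^2-\|Tf\|^2=\tfrac12\int_{\rm mixed}|Ff(y)+Ff(-y)|^2\le2\int_{\rm mixed}|F\psi_0-Fb|^2\le8\varepsilon .$$

Thus $\|Sf-g\|\le(1+3\sqrt2)\sqrt\varepsilon<6\sqrt\varepsilon$, which is (5.2).

## Appendix D. Monopole and dipole

The expansion in the functions (5.5) is the Mellin transform in $\rho$, combined with the Helgason–Fourier transform on the hyperboloid $\rho=1$. The integral we need is the gamma integral of the Lorentz cone [16].

Take $e$ along the third axis. Put $s=x_0+x_3$, $z=(x_1,x_2)$ and $t=\rho^2/s$. Then $C=\{s,t>0\}$, the measure is $\frac12\,ds\,dt\,d^2z$, and $u_{\omega,\nu,e}=s^{\alpha-2}t^{\beta-1}$. With $y_\pm=y_0\pm y_3$ and $z'=(y_1,y_2)$,

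$$B=\tfrac12sy_++\tfrac12\big(t+|z|^2/s\big)y_-+z\cdot z' .$$

The integral of $e^{-B}$ over $z$ is Gaussian, and the remaining integrals over $s$ and $t$ are Euler integrals. For $y\in C$ and ${\rm Re}\,\zeta>0$, the result is

$$\int_Ce^{-\zeta B(x,y)}\,u_{\omega,\nu,e}(x)\,d^4x=\pi\,2^{1-i\omega}\,\zeta^{-2+i\omega}\,\Gamma(\alpha)\Gamma(\beta)\;u_{-\omega,\nu,-e}(y). \tag{D.1}$$

The integral converges absolutely, because ${\rm Re}\,\alpha={\rm Re}\,\beta=\frac12$. By Fubini's theorem, (D.1) therefore gives the action of the kernel $e^{-\zeta B}$ on the transform of any $f\in C_c^\infty(C)$.

For $|\zeta|=1$, the multiplier in (D.1) is bounded uniformly in $\zeta$, $\omega$ and $\nu$. We may thus let $\zeta\to\pm i$ in $L^2$. The kernel of $T$ is $(2\pi)^{-2}(e^{iB}+e^{-iB})$, and the two limits of $\zeta^{-2+i\omega}$ add up to $-2\cosh(\pi\omega/2)$. This gives (5.6).
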